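\documentclass[12pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\begin{document}

\title{Non-alternating Hamiltonian forms and\\ filtered deformations in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent ABSTRACT. Non-alternating Hamiltonian forms over divided power algebras of characteristic 2 are classified for all flags. A form is determined by its value at zero and a modular class. Every simple graded non-alternating Hamiltonian Lie algebra in $n\geqslant2$ variables is shown to be rigid with respect to filtered deformations, with no restriction on $n$ or on the heights. For $n\geqslant3$ the filtered deformations of the non-simple graded algebras $P(\F,\omega_0)$ are listed up to isomorphism. They are finite in number, and the nontrivial ones are simple.

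\bigskip

Non-alternating Hamiltonian Lie algebras originate in examples of I.~Kaplansky \cite{Kap} and in the series constructed by L.~Lin \cite{Lin}. Brackets with constant coefficients were also studied by analogy with Lie superalgebras (see \cite{Le}). The general theory is due to A.V.~Kondrateva, M.I.~Kuznetsov and N.G.~Chebochko \cite{KKC}. They attach algebras $P^{(1)}\subseteq P\subseteq\widetilde P$ to a flag $\F$ and a non-alternating Hamiltonian form $\omega$, and classify the forms with constant coefficients. They also show that, with exceptions for $n=2,3,4$, the filtered deformations of the graded algebras are given by forms.

Call $\omega$ \emph{critical} if all variables of height greater than 1 are isotropic. The rigidity theorem of \cite{KKC} rests on the equivalence of a non-critical form to its value at zero. A.V.~Kondrateva \cite{Ko} records the classification of critical forms as an open problem. She finds normal forms for $n=3$, leaving aside the equivalence between those with non-constant coefficients. The later notes \cite{KK1,KK2} announce a classification of forms and a description of filtered deformations. The paper \cite{KK3} verifies the hypothesis of the embedding theorem used in \cite{KKC}, with an extra condition on the heights when $n=4$. I know \cite{KK1,KK2,KK3} only from their abstracts, so some overlap with their statements is possible. Nothing below depends on them.

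In this paper the critical forms are classified for all $n$ and $\F$ (Theorems \ref{orbits} and \ref{canon}). The exceptions are removed from the rigidity theorem: \emph{for $n\geqslant 2$ every simple graded non-alternating Hamiltonian Lie algebra is rigid} (Theorem \ref{deform}). For $n\geqslant3$ the graded algebra $P$ is rigid if and only if its form is non-critical. In the critical case its filtered deformations are listed, and are proved to be pairwise non-isomorphic as abstract Lie algebras (Theorem \ref{iso}, Corollary \ref{count}). Two examples at the end show that these results do not extend to all algebras between $P^{(1)}$ and $\widetilde P$. Deformations are not studied for $n=2$ and critical $\omega$; in that case the graded algebra $P^{(1)}$ is not simple.

The invariant that separates critical forms is an analogue of A.~Weinstein's modular class of a Poisson manifold \cite{W}. It lies in a group introduced by S.M.~Skryabin \cite{S}, whose method of successive approximations is also used here. Deformations are treated by means of M.I.~Kuznetsov's embedding theorem \cite{K}, as in \cite{KKC}. The homology estimate of \cite{KKC,KK3} is replaced by a computation of the derivations of the Poisson bracket before the constants are factored out, and this reaches the exceptional cases. The use of ranks of derivations in Section 5 comes from \cite{Lin,Ko}.

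Throughout, $K$ is a perfect field of characteristic 2 and $n\geqslant2$.

\section{Symmetric forms and the modular class}

The notation follows \cite{KKC}. Let $\F\colon E=E_0\supseteq E_1\supseteq\ldots$ be a flag, ending in zero, of an $n$-dimensional space $E$, and let $V=E^*$. The height of $0\ne x\in E$ is $m(x)=\min\{j\mid x\notin E_j\}$. Take a basis $\{x_i\}$ coordinated with $\F$ and put $m_i=m(x_i)$. The algebra $O=O(\F)=\bigoplus_{k=0}^NO_k$ has the basis $x^{(\alpha)}$, $\alpha_i<2^{m_i}$, and $N=\sum(2^{m_i}-1)$. Let $\delta$ be the monomial of degree $N$ and $\int f$ its coefficient in $f$. The pairing $\int fg$ is nondegenerate, and $\int\partial_if=0$.

The powers of the maximal ideal $\m$ are denoted by $\m^k$, while $\m^{(k)}=\bigoplus_{j\geqslant k}O_j$. The elements $x_i^{(2^k)}$, $k<m_i$, will be called \emph{generators}. The other monomials of positive degree span $\m^2$. We have $f^2=f(0)^2$ for $f\in O$, and $(fg)^{(r)}=0$ for $f,g\in\m$, $r\geqslant2$. Put $z_i=x_i^{(2^{m_i})}$ and $\widetilde O=O+\langle z_1,\ldots,z_n\rangle$. We identify $V$ with the span of the $\partial_i$ in $W=W(\F)=\bigoplus O\partial_i$.

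Let $S\Omega$ be the complex of symmetric differential forms and $\Omega$ its de Rham subcomplex. For 1-forms, $(\varphi+\psi)^{(2)}=\varphi^{(2)}+\varphi\psi+\psi^{(2)}$ and $(f\varphi)^{(2)}=f^2\varphi^{(2)}$. The classes of $dz_i$ and of $dz_idz_j$, $i<j$, are bases of $H^1(\Omega)$ and $H^2(\Omega)$. By a \emph{Hamiltonian form} we always mean a closed nondegenerate non-alternating form
$$\omega=\sum\omega_{ii}(dx_i)^{(2)}+\sum_{i<j}\omega_{ij}dx_idx_j .$$
Closedness gives $\omega_{ii}\in K$, so that $\omega-\omega(0)$ lies in $Z=Z^2(\Omega)\cap\m\Omega^2$.

For $f\in\widetilde O$ define $D_f\in W$ by $D_f\lrcorner\,\omega=df$. Then
$$\{f,g\}=D_fg=\sum\overline\omega_{ij}\partial_if\partial_jg,\qquad(\overline\omega_{ij})=(\omega_{ij})^{-1},\qquad[D_f,D_g]=D_{\{f,g\}}.$$
The annihilator of $\omega$ in $W$ is $\widetilde P(\F,\omega)\cong\widetilde O/K$. It contains $P(\F,\omega)\cong O/K$ and the derived algebra $P^{(1)}(\F,\omega)$ of the latter. The Lie algebras between $P^{(1)}$ and $\widetilde P$ are called non-alternating Hamiltonian. Only $P^{(1)}$ among them can be simple.

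Forms are \emph{equivalent} if they are related by an admissible isomorphism, that is, one respecting divided powers. The substitutions $x_i\mapsto x_i+h_i$ with arbitrary $h_i\in\m^2$ form a group $G'$ of admissible automorphisms \cite[Proposition 1.8]{S}.

Let $b=\omega(0)$, viewed as a bilinear form on $V$, and let $\overline b$ be the dual form on $E$. As $K$ is perfect, there are unique $e\in V$ and $\xi\in E$ with
$$b(v,v)=\xi(v)^2,\qquad \xi=b(e,\cdot).$$
Then $\overline b(x,x)=x(e)^2$, so the isotropic vectors of $E$ form the hyperplane $E^0=\ker e=\xi^\perp$. The form $\omega$ is \emph{critical} if $E_1\subseteq E^0$. Equivalently, the operator $e^2$ is zero on $O$.

For an invertible $u\in O$ put $\dv_uD=\sum\partial_i(Dx_i)+u^{-1}Du$. This is the divergence with respect to $u\,dx_1\cdots dx_n$. We write $\dv=\dv_1$.

\begin{lemma}\label{div}
There is a unique 1-form $\mu_u$ such that
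\begin{equation}\label{eqdiv}
\dv_uD_f=e^2f+\mu_u(D_f),\qquad f\in O.
\end{equation}
Moreover $\mu_u=\mu_1+u^{-1}du$. If $\omega$ is critical, $\mu_u$ is closed.
\end{lemma}
\begin{proof}
The element $\overline\omega_{ii}=\omega(D_{x_i},D_{x_i})=\sum_k\omega_{kk}\overline\omega_{ki}^2$ is constant, so it equals $x_i(e)^2$. Hence the second order part of $\dv D_f=\sum\partial_i(\overline\omega_{ij}\partial_jf)$ is $e^2f$. The remaining part is $O$-linear in $df$, and therefore in $D_f$. The fields $D_{x_i}$ are a basis of $W$ over $O$, which gives uniqueness. If $e^2=0$, the identity $\dv_u[D,D']=D\dv_uD'+D'\dv_uD$ says that $d\mu_u(D_f,D_g)=0$.
\end{proof}

Thus a critical form has a well defined \emph{modular class} $[\mu_u]$ in
$$\widetilde H^1=Z^1(\Omega)/\{u^{-1}du\mid u\in O\text{ invertible}\}.$$
Admissible isomorphisms carry volume forms to volume forms, so the class is equivariant under them. It does not change when $\omega$ is multiplied by a scalar.

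\begin{proposition}[{\cite[1.15, 1.18, 1.20--1.22]{S}}]\label{Sk}
The map $y\mapsto[dy]$ is a bijection $E\to\widetilde H^1$, and $G'$ acts trivially on $\widetilde H^1$. Let $y\in E$ have height $k$, and let $g\in GL(E)$ preserve $\F$. An admissible automorphism with linear part $g$ taking $[dy]$ to $[dy']$ exists if and only if $y'\equiv gy\pmod{E_k}$.
\end{proposition}

For critical $\omega$ let $y(\omega)\in E$ be the element representing the modular class.

\begin{lemma}\label{model}
Let $\omega_0$ be a critical form with constant coefficients. Let $\theta\in E$, $\theta(e)=1$, and $y\in E^0$. Then $y(\omega_0+\theta\,d\theta\,dy)=y$.
\end{lemma}
\begin{proof}
The height of $\theta$ is 1. Let $D^0_f$ be the Hamiltonian fields of $\omega_0$, and put $v=D^0_\theta$, $w=D^0_y$, $c=vy=w\theta$. Then $v\theta=1$ and $wy=0$. Since $\theta^2=0$, the fields of the perturbed form are $D_f=D_f^0+\theta\big((vf)w+(wf)v\big)$. With $u=1+c\theta=u^{-1}$ we get
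$$\dv D_f=wf+c\,vf,\qquad D_f\theta=u\,vf+\theta\,wf,\qquad D_fy=u\,wf .$$
So $\dv_uD_f=\dv D_f+cuD_f\theta=D_fy$, that is, $\mu_u=dy$.
\end{proof}

\section{Forms with non-constant coefficients}

Fix $\omega_0=\omega(0)$, with matrix $(a_{ij})$. Put $B_k=d(\m^k\Omega^1)$ and
$$T(\varphi)=d\varphi+\big(d(\varphi(e))\big)^{(2)},\qquad\varphi\in\m^2\Omega^1 .$$
The second summand is the effect of $G'$ on $(d\xi)^{(2)}$, which was observed in \cite{KKC}.

Note that \emph{$Z$ is spanned by $B_2$ and the forms $dz_idz_j$}. Indeed, an exact form in $Z$ lies in $d(\m^{(2)}\Omega^1)$. A monomial of $\m^{(2)}\Omega^1$ outside $\m^2\Omega^1$ is $a\,dx_s$, where $a=x_i^{(2^t)}$, $t\geqslant1$. It is closed if $i=s$. Otherwise it has the same differential as $x_s\,da\in\m^2\Omega^1$.

\begin{lemma}\label{action}
Let $k\geqslant2$, $\sigma x_i=x_i+h_i$ with $h_i\in\m^k$, and $\varphi=\sum a_{ij}h_idx_j$. Then $\sigma\omega\equiv\omega+T(\varphi)\pmod{B_{k+1}}$. If $k\geqslant3$, then also $T(\varphi)\equiv d\varphi\pmod{B_{k+1}}$.
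\end{lemma}
\begin{proof}
Write $\omega_0=(d\xi)^{(2)}+\sum_{i<j}c_{ij}dx_idx_j$. Since $\sigma\xi-\xi=\varphi(e)$,
$$\sigma\omega_0=\omega_0+T(\varphi)+\sum_{i<j}c_{ij}\,d(h_idh_j),\qquad h_idh_j\in\m^{2k-1}\Omega^1\subseteq\m^{k+1}\Omega^1 .$$

Next we show that $\sigma$ acts trivially on $Z$ modulo $B_{k+1}$. For $s\geqslant1$ we have $h_i^{(s)}\in\m^k$, because monomials of $\m^2$ have no higher divided powers. Hence $\sigma x_i^{(r)}-x_i^{(r)}\in\m^k$ for $r\leqslant2^{m_i}$. It follows that $(\sigma-1)\m^2\subseteq\m^{k+1}$ and that $w_i=\sigma z_i-z_i\in\m^k$. For $f\in\m^2$,
\begin{gather*}
(\sigma-1)(f\,dx_i)=(\sigma f-f)dx_i+(\sigma f)dh_i\in\m^{k+1}\Omega^1,\\
(\sigma-1)(dz_idz_j)=d(w_idz_j+w_jdz_i+w_idw_j)\in B_{k+1}.
\end{gather*}
This proves the first assertion.

Let $k\geqslant3$, and let $\varphi(e)=\sum g_j$ be the decomposition into monomial terms. Each $g_j$ is a product of three elements of $\m$, so $(dg_j)^{(2)}=0$. Therefore $(d\sum g_j)^{(2)}=\sum_{j<l}d(g_jdg_l)\in B_{k+1}$.
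\end{proof}

\begin{lemma}\label{R}
The set $R=T(\m^2\Omega^1)+B_3$ is an additive subgroup of $Z$. Two Hamiltonian forms with value $\omega_0$ at zero whose difference lies in $R$ are conjugate under $G'$.
\end{lemma}
\begin{proof}
The map $T$ is additive modulo $B_3$, since $dh\,dh'\in B_3$ for $h,h'\in\m^2$. Every $\varphi\in\m^k\Omega^1$ can be written as in Lemma \ref{action}. That lemma with $k=2$ moves the difference of the forms into $B_3$. For $k\geqslant3$ it moves a difference from $B_k$ into $B_{k+1}$. Finally, $B_k=0$ for large $k$.
\end{proof}

Part (1) of the next theorem is proved differently in \cite[Theorems 3.1, 3.2]{KKC}.

\begin{theorem}\label{orbits}
(1) A non-critical Hamiltonian form $\omega$ is conjugate under $G'$ to $\omega(0)$.

(2) Let $\omega$ be critical, $\theta\in E$, $\theta(e)=1$. Then $y(\omega)\in E^0$, and $\omega$ is conjugate under $G'$ to $\omega(0)+\theta\,d\theta\,dy(\omega)$. Thus $\omega\mapsto y(\omega)$ is a bijection from the set of $G'$-orbits of forms with the given value at zero onto $E^0$.
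\end{theorem}
\begin{proof}
Choose a basis coordinated with $\F$ such that $\partial_1=e$, and write $\theta=x_1$. In case (2) the given $\theta$ can be used. The form is critical exactly when $m_1=1$. Let $R^0$ be the largest $K$-subspace of $R$. It contains $B_3$, and it contains $d\varphi$ whenever $\varphi\in\m^2\Omega^1$ and $\varphi(e)=0$.

For distinct generators $a,a'$ put
$$X=d(aa')\,d\theta,\qquad Y=(d(aa'))^{(2)}=d(a^{(2)})\,d(a'^{(2)}).$$
These forms span $Z$ modulo $R^0$, since every $dz_idz_j$ occurs among the $Y$. For $c\in K$,
\begin{equation}\label{XY}
cX+c^2Y=T(c\,aa'd\theta)\in R .
\end{equation}
As $K$ is perfect, $X\in R^0$ if and only if $Y\in R^0$. There are four cases.

\emph{Case 1: $a,a'$ are both divided powers of $\theta$.} Then $X=Y=0$.

\emph{Case 2: neither of them involves $\theta$.} Then $X=d(\theta\,d(aa'))\in R^0$.

\emph{Case 3: $a=\theta^{(2^k)}$ with $k\geqslant1$, and $a'$ does not involve $\theta$.} Then $X=d(\theta a\,da')\in R^0$.

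\emph{Case 4: $a=\theta$ and $a'=x_j^{(2^k)}$, $j>1$.} If $m_1>1$, then $Y=d(\theta^{(2)}a'da')\in R^0$. So $R=Z$ in this case, and (1) follows from Lemma \ref{R}. If $m_1=1$, then \eqref{XY} reads
$$c\,\theta\,d\theta\,d(x_j^{(2^k)})\equiv c^2\theta\,d\theta\,d(x_j^{(2^{k+1})})\pmod R,\qquad0\leqslant k<m_j .$$
Hence every element of $Z$ is congruent modulo $R$ to $\theta\,d\theta\,dy$ for some $y\in E^0$. By Lemma \ref{R}, $\omega$ is conjugate to $\omega(0)+\theta\,d\theta\,dy$. Lemma \ref{model} and Proposition \ref{Sk} give $y=y(\omega)$.
\end{proof}

\section{Canonical form of a critical form}

By Theorem \ref{orbits}(1), the classification of non-critical forms is that of forms with constant coefficients, for which see \cite[Theorem 1.1]{KKC}. For the remaining forms we use the following expressions, in which the variables are a basis coordinated with $\F$ and $m(\theta)=1$:
\begin{align}
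\omega_0&=(d\theta)^{(2)}+\sum_{i=1}^rdp_idq_i,&&n=2r+1,\label{odd}\\
\omega_0&=(d\xi)^{(2)}+d\xi\,d\theta+\sum_{i=1}^rdp_idq_i,&&n=2r+2.\label{even}
\end{align}

\begin{theorem}\label{canon}
Every critical form is equivalent to one of the forms
$$\text{(A) }\omega_0,\qquad\text{(B) }\omega_0+\theta\,d\theta\,dp_1,\qquad\text{(C) }\omega_0+\lambda\,\theta\,d\theta\,d\xi,$$
where $\omega_0$ is \eqref{odd} or \eqref{even}. Type (B) requires $r\geqslant1$. Type (C) requires that $n$ be even and $\lambda\in K\setminus\{0\}$. Two forms of this list are equivalent if and only if the following data coincide:
\begin{itemize}
\item[i.] $n$, the type, and, for even $n$, the height $m(\xi)$;
\item[ii.] the unordered pairs $\{m(p_i),m(q_i)\}$, counted with multiplicities;
\item[iii.] for type (B), the ordered pair $(m(p_1),m(q_1))$; for type (C), the scalar $\lambda$.
\end{itemize}
\end{theorem}
\begin{proof}
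Theorem \ref{orbits} and Proposition \ref{Sk} reduce the problem to linear algebra. One has to classify, under linear isomorphisms, the flag $\F$ with the form $\overline b$ and either $y=0$ or a coset $y+E_k$, where $y\in E^0$ has height $k$.

\underline{Step 1.} A symplectic space with a flag has a symplectic basis coordinated with the flag (cf. \cite{S}). Indeed, take $p\neq0$ in the smallest nonzero member of the flag. Take $q$ with $\overline b(p,q)=1$ in the smallest member where this is possible. Each nonzero member either contains $p$ and $q$, or contains $p$ and is orthogonal to it. In both cases it is stable under the orthogonal projection onto $\langle p,q\rangle$. Now pass to $\langle p,q\rangle^\perp$ and use induction.

\underline{Step 2.} The form $\overline b$ is alternating on $E^0=\xi^\perp$, with radical $E^0\cap K\xi$. Let $Q$ be the symplectic quotient of $E^0$ and $Q_j$ the image of $E_j\cap E^0$. Take a basis of $Q$ as in Step 1, and lift it to vectors $p_i,q_i\in E^0$ of the same heights.

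If $\xi\notin E^0$, then $\xi(e)=\overline b(\xi,\xi)=1$. Putting $\theta=\xi$ we obtain \eqref{odd}. If $\xi\in E^0$, choose $\theta$ orthogonal to all $p_i,q_i$ with $\theta(e)=1$. Then $\overline b(\theta,\theta)=\overline b(\theta,\xi)=1$ and $\overline b(\xi,\xi)=0$, and inversion of the matrix gives \eqref{even}. In both cases the basis is coordinated with $\F$, because $E_1\subseteq E^0$.

The number $\dim Q_j\cap Q_l^\perp$ counts the vectors among $p_i,q_i$ which have height $>j$ and whose partner has height $\leqslant l$. So the data ii are invariants. The height of the canonical vector $\xi$ is an invariant too.

\underline{Step 3.} If $y=0$, we have type (A). Let $y$ have height $k$. If $y\in E_k+K\xi$, then $\xi\in E^0$, and $y\equiv\lambda\xi\pmod{E_k}$ for a unique $\lambda\ne0$. This is type (C).

Otherwise the image $\overline y$ of $y$ lies in $Q_{k-1}\setminus Q_k$. Apply Step 1 to the flag refined by $Q_k+K\overline y$. Exactly one basis vector lies in $(Q_k+K\overline y)\setminus Q_k$. After rescaling this vector and its partner, we can lift it to $p_1\in y+E_k$. This is type (B). Here $m(p_1)=k$, and $m(q_1)$ is the least $l$ such that $\overline y+Q_k$ meets $Q_l^\perp$. Both numbers are invariants.

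Conversely, two forms with the same data differ by a renaming of the variables.
\end{proof}

\begin{remark}\label{scalar}
Multiplication of $\omega$ by $c^2$ replaces $\xi$ by $c\xi$ and preserves $y(\omega)$. So it replaces $\lambda$ by $\lambda/c$ and leaves the other data unchanged. Up to a scalar factor we may therefore take $\lambda=1$.
\end{remark}

\section{The simplicity of the Lie algebras}

From now on we assume that
\begin{equation}\label{irr}
n\geqslant3,\quad\text{or}\quad n=2\text{ and }\omega\text{ is not critical}.
\end{equation}
In the excluded case $\omega(0)=(d\xi)^{(2)}+d\xi\,d\theta$, and the functions of $\xi$ give a proper nonzero abelian ideal of $P^{(1)}(\F,\omega(0))$.

Let $L=\gr P(\F,\omega)=P(\F,\omega(0))$, so that $L_k=O_{k+2}$. In an orthonormal basis of $E$ the operator $\ad x_ix_j$, $i\ne j$, is the matrix $E_{ij}+E_{ji}$, and its square is $E_{ii}+E_{jj}$. For $n\geqslant3$ these generate the full matrix algebra. For non-critical $\omega$, $L_0$ also contains $x^{(2)}$ with $\overline b(x,x)=1$, which acts as the orthogonal projection onto $Kx$. Hence under \eqref{irr} the $L_0$-module $L_{-1}$ is absolutely irreducible.

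The graded case of the next theorem is in \cite[Section 4]{KKC}, and the case $n=3$ is in \cite{Ko}.

\begin{theorem}\label{simple}
If $\omega$ is non-critical, or critical with $y(\omega)\ne0$, then $P(\F,\omega)$ is simple. If $\omega$ is critical and $y(\omega)=0$, then $P^{(1)}(\F,\omega)$ has codimension 1 in $P(\F,\omega)$, and it is simple unless $\overline m=(1,1,1)$.
\end{theorem}
\begin{proof}
Since $1\in\{O,O\}$, the dual of $P/P^{(1)}$ consists of the functionals $g\mapsto\int ug$ vanishing on $\{O,O\}$. By $\int uD_fg=\int g\dv(uD_f)$, this condition means that $u\dv D_f+D_fu=0$ for all $f$. The ideal $uO$ is then stable under $W$, so a nonzero solution $u$ is invertible. Hence the solutions form a space of dimension at most 1.

An invertible $u$ is a solution when $\dv_uD_f=0$ for all $f$. Taking first $f=x_i$ in \eqref{eqdiv}, we see that this is equivalent to $\mu_u=0$ and $e^2=0$. Thus $P\neq P^{(1)}$ exactly when $\omega$ is critical and $y(\omega)=0$, and then the codimension is 1.

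Let $J$ be a nonzero ideal of $P$. Then $\gr J$ meets $L_{-1}$, hence contains it, and hence contains all $O_k$ with $0<k<N$. So $J$ has codimension at most 1, and $J\supseteq P^{(1)}$. This proves the first assertion.

In the remaining case we may take $\omega=\omega(0)$. Then $u=1$ and $P^{(1)}=\bigoplus_{0<k<N}O_k$. For a nonzero ideal $J$ of $P^{(1)}$, $\gr J$ contains $O_k$ for $0<k\leqslant N-2$. If $\overline m\ne(1,1,1)$, then $N\geqslant4$ and $L_0\subseteq\gr J$. The $L_0$-module $O_{N-1}$ is isomorphic to $L_{-1}$, so it lies in $\gr J$ as well. If $\overline m=(1,1,1)$, then $L_{-1}$ is an ideal of $P^{(1)}$.
\end{proof}

\section{Filtered deformations}

Let $\omega_0$ be a form with constant coefficients satisfying \eqref{irr}. Let $L$ be $P(\F,\omega_0)$ or $P^{(1)}(\F,\omega_0)$; only the 6-dimensional algebra $P^{(1)}$ with $\overline m=(1,1,1)$ is excluded. Let $\cL=\cL_{-1}\supset\cL_0\supset\ldots$ be a filtered Lie algebra with $\gr\cL=L$. The algebra $L$ is \emph{rigid} if every such $\cL$ is isomorphic to $L$ as a filtered algebra.

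Denote by $\cL^\sharp_j$ the span in $U(\cL)$ of all $l^{2^k}$ with $l\in\cL$ and $k\leqslant j$. Put $\cL^\sharp=\bigcup\cL_j^\sharp$, and let $\M$ be the normalizer of $\cL_0$ in $\cL^\sharp$. We need the following form of the embedding theorem (see \cite{K} and the proof of \cite[Theorem 3]{Ko}).

\begin{proposition}\label{emb}
There exist a flag $\F'$ of $E$ and an embedding $\cL\subseteq W(\F')$, inducing the identity on $V=\cL/\cL_0$, such that $O(\F')\cong\mathrm{Hom}_{u(\M)}(U(\cL),K)$. In particular the sum of the heights of $\F'$ is $\dim\cL^\sharp/\M$. Evaluation at zero is a bijection from the $\cL$-invariant forms in $S\Omega^k(\F')$ onto the $\M$-invariant symmetric $k$-linear forms on $V$.
\end{proposition}

The associated graded embedding of $L$ is the natural one, since it is the identity on $L_{-1}$. Choose $l_i\in\cL$ with leading terms $\partial_i$.

\begin{lemma}\label{flag}
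If $l_i^{2^{m_i}}\in\M+\cL^\sharp_{m_i-1}$ for all $i$, then $\F'=\F$.
\end{lemma}
\begin{proof}
The algebra $L\subseteq W(\F')$ contains the fields of the functions $x_i^{(2^k)}x_j$, where $k<m_i$ and $j\neq i$. So $O(\F)\subseteq O(\F')$.

Squaring in $\cL^\sharp$ is additive modulo $\cL$ and preserves $\M\supseteq\cL_0$. Hence the $l_i^{2^j}$ span $\cL^\sharp_j$ modulo $\M+\cL^\sharp_{j-1}$. By the hypothesis, $l_i^{2^j}\in\M+\cL^\sharp_{j-1}$ for all $j\geqslant m_i$. Thus $\dim\cL^\sharp/\M\leqslant\sum m_i$, and $\dim O(\F')\leqslant\dim O(\F)$.
\end{proof}

\begin{lemma}\label{closed}
There is a Hamiltonian form $\omega\in S\Omega^2(\F')$ with $\omega(0)=\omega_0$ and $\cL\subseteq\widetilde P(\F',\omega)$.
\end{lemma}
\begin{proof}
An element $u\in\M$ acts on $V$ and normalizes $L_0$. So the form $u\cdot b$ is $L_0$-invariant, and by Schur's lemma it is a multiple of $b$. It is also alternating, since $b(uv,v)+b(v,uv)=0$. Hence $u\cdot b=0$. Proposition \ref{emb} gives an invariant form $\omega$ with $\omega(0)=\omega_0$. The form $d\omega$ is invariant too, so it remains to prove that $(d\omega)(0)=0$.

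In an orthonormal basis, $(d\omega)(0)$ is annihilated by all $E_{ii}+E_{jj}$. So in each of its monomials all $n$ indices occur with the same parity. This leaves only $n=3$ and $(d\omega)(0)=c\,dx_1dx_2dx_3$. If $\omega_0$ is non-critical, $L_0$ contains an operator of trace 1, and $c=0$.

Let $n=3$ and $\omega_0=(d\theta)^{(2)}+dp\,dq$, with $m(\theta)=1$ and $h=m(p)\geqslant m(q)$. Write $(d\omega)(0)=c\,dp\,dq\,d\theta$. For $D,D'\in\cL$ the Cartan formula gives
\begin{equation}\label{twist}
[D,D']\lrcorner\,\omega=d(\omega(D,D'))+d\omega(D,D',\cdot).
\end{equation}
Take $D,D'$ whose leading terms correspond to the functions
$$p^{(2)},\ \ \theta p^{(2^h-2)}\quad\text{if }h\geqslant2,\qquad\qquad p,\ \ \theta p\quad\text{if }h=1 .$$
We compare the coefficients of $p^{(2^h-1)}dp$ in \eqref{twist}. The two functions commute, so $[D,D']\in\cL_{2^h-2}$. Hence the component of degree $2^h-1$ on the left is $dF$ with $F\in O(\F)$, and the coefficient there is 0. In the last term of \eqref{twist} the coefficient is $c$. So $c$ equals the coefficient of $p^{(2^h)}$ in $\omega(D,D')$.

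If $h\geqslant2$, both fields vanish at zero. Then $\omega(D,D')\in\m(\F')^2$, and $c=0$.

If $h=1$, then $L=P$ and $\overline m=(1,1,1)$. The derivation $(\ad l_i)^2$ lowers the filtration by at most 1, so it induces a derivation $\Psi$ of $L$ of degree $-1$. Since $L_0=[L_{-1},\delta]$, there is $v\in L_{-1}$ such that $\Psi-\ad v$ kills $\delta$. This derivation commutes with $\ad L_{-1}$, so it is zero. Thus $l_i^2\in\M+\cL$, and $\F'=\F$ by Lemma \ref{flag}. Now $p^{(2)}\notin O(\F')$, and again $c=0$.
\end{proof}

Let $\widehat L$ be the preimage of $L$ in $O$, with the bracket of $\omega_0$. It equals $O$, except for $L=P^{(1)}$ with critical $\omega_0$, when it is $\bigoplus_{k<N}O_k$. It is essential below that the constants are retained.

\begin{lemma}\label{der}
Let $\Psi$ be a homogeneous derivation of $(\widehat L,\{\,,\})$ of degree $-d$, where $0<d<N$. Then $\Psi$ is a linear combination of the operators $\partial_i^{2^k}$ with $2^k=d$, $k<m_i$.
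\end{lemma}
\begin{proof}
Let $A=K[\partial_1,\ldots,\partial_n]/(\partial_i^{2^{m_i}})$. It is the Hopf algebra dual to $O$ under $\langle a,f\rangle=(af)(0)$. Since $\Psi E\subseteq K$, the map $\Psi$ commutes with all $\partial_i$. So it is the restriction of the element $\psi\in A_d$ defined by $\langle\psi,f\rangle=\Psi f$ for $f\in O_d$.

Take an orthonormal basis $s_1,\ldots,s_n$ of $V$, not necessarily coordinated with the flag. Then $e=\sum s_j$. Let $C\subseteq A$ be the subalgebra of squares, and put $[n]=\{1,\ldots,n\}$. The defining relations of $A$ are squares. Hence $A$ is a free $C$-module with basis $s_I=\prod_{i\in I}s_i$, $I\subseteq[n]$. Its socle $A_N$ lies in $Cs_{[n]}$.

Write $a(s)$, $a(t)$, $a(s+t)$ for $a\otimes1$, $1\otimes a$ and the coproduct of $a$. The Leibniz rule, evaluated at zero, says that
$$\Gamma=\big(\psi(s+t)+\psi(s)+\psi(t)\big)\sum_js_jt_j$$
vanishes on $\widehat L\otimes\widehat L$. Let $\Gamma_{J,J'}\in C\otimes C$ be the coefficient of $s_Jt_{J'}$ in $\Gamma$. Then $\Gamma_{J,J'}=0$ whenever $J,J'\ne[n]$, and in the non-critical case this holds for all $J,J'$.

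A summand of $\psi$ lying in $Cs_I$ contributes only to those $\Gamma_{J,J'}$ for which $I$ is the symmetric difference of $J$ and $J'$. So we may assume that $\psi=as_I$, $a\in C$.

\emph{Case 1: $I=\varnothing$.} Here $0=\Gamma_{\{1\},\{1\}}=a(s+t)+a(s)+a(t)$. So $a$ is primitive, and the primitive elements of $A$ are spanned by the $\partial_i^{2^k}$.

\emph{Case 2: $I\neq\varnothing,[n]$.} Take $j\notin I$. If $|I|\geqslant2$, split $I$ into nonempty parts $J$ and $J'$. Then $0=\Gamma_{J\cup\{j\},J'\cup\{j\}}=a(s+t)$, so $a=0$. If $I=\{i\}$, then by \eqref{irr} we have $0=\Gamma_{\{i,j\},\{j\}}=a(s+t)+a(s)$. So $a\in K$ and $\psi\in V$.

\emph{Case 3: $I=[n]$.} In the non-critical case $0=\Gamma_{[n],\varnothing}=a(s+t)e(t)^2$. The component of degree 2 in $t$ is $a(s)e(t)^2$, and $e^2\neq0$. So $a=0$.

In the critical case $n\geqslant3$. For $2\leqslant|J|<n$, put $s=0$ in $\Gamma_{J,[n]\setminus J}=0$. This gives
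$$a\sum_{j\in J}s_j^2=0 .$$
The same equality holds for $J=[n]$, since $e^2=0$. Comparing sets of two and of three elements, we get $as_j^2=0$ for all $j$. Then $\psi s_j=0$ for all $j$, so $\psi\in A_N$. As $d<N$, $\psi=0$.
\end{proof}

\begin{theorem}\label{deform}
(1) Every simple graded non-alternating Hamiltonian Lie algebra in $n\geqslant2$ variables is rigid.

(2) Let $n\geqslant3$, let $\omega_0$ be critical, and let $\theta(e)=1$. Up to isomorphism of filtered algebras, the filtered deformations of $P(\F,\omega_0)$ are exactly the algebras $P(\F,\omega_0+\theta\,d\theta\,dy)$, $y\in E^0$.
\end{theorem}
\begin{proof}
In both cases $L$ satisfies the assumptions of this section. Take $\omega$ from Lemma \ref{closed}, and let $\widehat\cL$ be the preimage of $\cL$ in $\widetilde O(\F')$. Then $\gr\widehat\cL=\widehat L$. The algebra $\cL$, and hence $\cL^\sharp$, acts on $\widehat\cL$ by derivations of the bracket.

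The operator $l_i^{2^{m_i}}$ lowers the filtration by less than $2^{m_i}\leqslant N$, because $\partial_i^{2^{m_i}}=0$ on $\widehat L$. Suppose that its leading term has negative degree. By Lemma \ref{der}, this term is cancelled by a linear combination of elements $l_j^{2^k}$ with $k<m_i$. Repeating the argument, we reach an element which preserves the filtration and therefore belongs to $\M$. By Lemma \ref{flag}, $\F'=\F$. Thus $\cL\subseteq\widetilde P(\F,\omega)$ and $\cL^{(1)}\subseteq P(\F,\omega)$.

If $L$ is simple, then $\cL=\cL^{(1)}\subseteq P(\F,\omega)$. For non-critical $\omega_0$ the dimensions agree, and $\cL=P(\F,\omega)\cong L$ by Theorem \ref{orbits}(1). For critical $\omega_0$, $\cL$ has codimension 1 in $P(\F,\omega)$. As $\cL$ is perfect, it acts trivially on the quotient, so $P^{(1)}(\F,\omega)\subseteq\cL$. By Theorem \ref{simple}, $y(\omega)=0$ and $\cL=P^{(1)}(\F,\omega)$. Theorem \ref{orbits}(2) now gives $\cL\cong L$.

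In case (2), $\gr\cL^{(1)}$ contains all $O_k$ with $0<k<N$, so $\cL=\cL^{(1)}+\cL_{N-2}$. Since $n\geqslant3$, each $z_i$ has degree less than $N$, and $\cL_{N-2}\subseteq KD_\delta$. Hence $\cL=P(\F,\omega)$, and Theorem \ref{orbits}(2) applies. Conversely, $\gr P(\F,\omega)=P(\F,\omega(0))$ for every $\omega$.
\end{proof}

\section{The invariance of the filtration and isomorphisms}

The standard filtration is known to be invariant for $n>4$, for $n\leqslant4$ under conditions on the heights \cite[Theorem 5.1]{KKC}, and for $n=3$ with a nontrivial flag \cite{Ko}. For critical forms the following argument covers all these cases with $n\geqslant3$, together with the remaining ones for $n=4$.

\begin{lemma}\label{rank}
Let $n\geqslant3$ and $\dim O>8$. For any Hamiltonian form $\omega$ and any $f\in P(\F,\omega)\setminus K\delta$ we have $\rk\ad f>n$.
\end{lemma}
\begin{proof}
The rank does not increase on passing to the leading term. So let $\omega=\omega(0)$ and $0\ne f\in O_k$, where $1\leqslant k<N$. A nonzero $v\in V$ has rank at least $\frac12\dim O$ on $O$. Hence for $k=1$ we get $\rk\ad f\geqslant\frac12\dim O-1>n$.

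Let $k\geqslant2$, $D=D_f$ and $g=\dv D=e^2f$. Then $\rk\ad f=\sum r_j$, where $r_j$ is the rank of $D$ on $O_j$. The adjoint of $D$ with respect to $\int$ is $D+g$. So $r_{N+2-k-j}$ is the rank of $D+g$ on $O_j$. Put $\rho=r_1=\dim\{vf\mid v\in V\}$, and note that $N+1-k>1$.

Suppose that $g\ne0$. Then $r_{N+2-k}=1$. Let $x,x'\in E$ satisfy $Dx=0$ and $Dx'=gx'$. The operator $D_x$ kills $f$ and $g$. Applying it to $Dx'=gx'$, we get $\overline b(x,x')g=0$. So the kernels of $D$ and $D+g$ on $E$ are orthogonal, and $r_1+r_{N+1-k}\geqslant n$. The rank is therefore at least $n+1$.

Suppose that $g=0$. Then $r_{N+1-k}=\rho$, and we may assume that $\rho\leqslant n/2$. Choose a basis coordinated with $\F$ such that $f$ depends only on $x_1,\ldots,x_\rho$. The same is then true of $g_i=Dx_i$.

If $\rho\geqslant2$, then $N-k\geqslant n-\rho\geqslant2$. Fix $i$ with $g_i\ne0$. The elements $D(x_ix_j)=x_jg_i+x_ig_j$, where $j>\rho$ and $j\neq i$, are linearly independent. Hence
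$$r_1+r_2+r_{N+1-k}\geqslant2\rho+(n-\rho-1)>n .$$
If $\rho=1$, we may take $f=x_1^{(k)}$. Then $D=x_1^{(k-1)}v$ with $v=D_{x_1}$, and $g=0$ gives $vx_1=0$. Multiplication by $x_1^{(k-1)}$ has rank at least 2 on the functions of $x_1$. The operator $v$ has rank at least $2^{n-2}$ on the functions of the other variables. So $\rk D\geqslant2^{n-1}>n$.
\end{proof}

\begin{theorem}\label{iso}
Let $\omega$, $\omega'$ be Hamiltonian forms in $n\geqslant3$ and $n'\geqslant3$ variables, with $\omega$ critical. The Lie algebras $P(\F,\omega)$ and $P(\F',\omega')$ are isomorphic if and only if $\omega'$ is equivalent to $c\,\omega$ for some $c\neq0$. If the dimension exceeds 7, every isomorphism between them preserves the standard filtration.
\end{theorem}
\begin{proof}
Sufficiency is clear. In dimension 7 both flags have $\overline m=(1,1,1)$. By Theorem \ref{canon} there are then two classes of forms, and Theorem \ref{simple} distinguishes their algebras.

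Let the dimension exceed 7. In $P(\F',\omega')$ the image of $\ad\delta'$ lies in $\langle\delta',\partial_i\delta'\rangle$, so its rank is at most $n'+1$. By Lemma \ref{rank}, $\delta'$ has the least rank among the nonzero elements. In $P(\F,\omega)$, for $f\in\m^{(2)}$, formula \eqref{eqdiv} gives
$$\{f,\delta\}=(\dv D_f)(0)\,\delta=\mu_1(D_f)(0)\,\delta=0 .$$
So $\rk\ad\delta\leqslant n$, and $K\delta$ is the only line of least rank. Hence an isomorphism takes $K\delta$ to $K\delta'$.

The normalizers of these lines are the standard subalgebras $\cL_0$ and $\cL_0'$, which determine the filtrations. For $n>2$, an isomorphism of the pairs $(\cL,\cL_0)$ and $(\cL',\cL'_0)$ is induced by an admissible isomorphism taking $\omega$ to a multiple of $\omega'$ \cite[Theorem 3(ii)]{Ko}.
\end{proof}

Theorems \ref{canon}, \ref{simple}, \ref{deform}, \ref{iso} and Remark \ref{scalar} together give the following.

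\begin{corollary}\label{count}
Let $n\geqslant3$. The graded algebra $P(\F,\omega_0)$ is rigid if and only if $\omega_0$ is non-critical. For a critical form \eqref{odd} or \eqref{even}, let $t$ be the number of distinct ordered pairs among $(m(p_i),m(q_i))$ and $(m(q_i),m(p_i))$, $1\leqslant i\leqslant r$. Then $P(\F,\omega_0)$ has, up to isomorphism, exactly $t$ nontrivial filtered deformations if $n$ is odd, and exactly $t+1$ if $n$ is even. They correspond to the forms of type (B) and to the form of type (C) with $\lambda=1$. All of them are simple of dimension $2^{m_1+\ldots+m_n}-1$.
\end{corollary}

The restrictions on $L$ in Section 4 cannot be dropped.

\textbf{Example 1.} For $\overline m=(1,1,1)$ the algebra $P^{(1)}$ is the semidirect sum of the simple 3-dimensional algebra $L_0$ and its adjoint module. The semisimple algebra $L_0\oplus L_0$, filtered by the diagonal, is a nontrivial filtered deformation of it.

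\textbf{Example 2.} Let $n=3$ and $m(\theta)=1$, with $p,q$ of arbitrary heights. Let $\cL$ be the annihilator in $W$ of the non-closed form $\omega=(d\theta)^{(2)}+(1+\theta)dp\,dq$. Solving $d(D\lrcorner\,\omega)=D\lrcorner\,d\omega$, we find that $\cL$ consists of the fields
$$(a+\theta\,\partial_qg)\partial_p+(a'+\theta\,\partial_pg)\partial_q+(1+\theta)g\,\partial_\theta,\qquad g=\partial_pa+\partial_qa',$$
where $a,a'$ are arbitrary functions of $p,q$. For homogeneous $a,a'$ with $g\ne0$ the leading term is $D_{\theta g}$. For $g=0$ we get the Hamiltonian fields in $p,q$. Hence
$$\gr\cL=P^{(1)}(\F,\omega(0))+\langle p^{(2^{m(p)})},q^{(2^{m(q)})}\rangle .$$
In any transitive realization of $(\cL,\cL_0)$, a nonzero invariant symmetric 2-form $\omega'$ has value at zero proportional to $\omega(0)$. By invariance, $d\omega'(D_1,D_2,D_3)$ is the cyclic sum of $\omega'([D_1,D_2],D_3)$. So $(d\omega')(0)$ is a nonzero multiple of $(d\omega)(0)\ne0$. Thus this filtered deformation is not defined by any Hamiltonian form.

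\end{document}
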